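# Exact saturation laws for the dissipative ratchetlike Fermi accelerator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fermi accelerator driven by a deformed sawtooth pulse saturates when each collision removes a fraction $\gamma$ of the velocity. We prove that the highest level a particle can sustain is $(b+\sqrt{b^2+2K\gamma})/2\gamma+O(1)$, where $b$ is the mean of the pulse and $K$ measures its jump. The error is uniform in the dissipation and in the asymmetry. The exponents of this ceiling are $1/2$, $1$ and $0$ in the accelerated (**A**), hyperaccelerated (**H**) and decelerated (**D**) modes. In mode **H** the mean velocity after $n$ collisions is of order $\min(n,1/\gamma)$, so the fitted exponent $0.6$ is not asymptotic. In mode **A**, below an explicit amplitude, of order $\gamma^{-1/2}$ sinks coexist and capture a positive fraction of fast particles. The law for mode **A** also holds for a wall that really moves.

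---

Fermi [1] attributed the energy of cosmic rays to collisions with moving scatterers, an idea now used from nonlinear dynamics to atom optics [2]. Its standard mechanical models are Ulam's particle between a fixed and an oscillating wall [3], often reduced to a static wall that only delivers kicks [4], and Pustyl'nikov's bouncer [5]. In Ulam's model, jumps of the wall velocity allow unbounded orbits [6,7]. For elastic collisions and one jump, De Simoi and Dolgopyat [8] reduced the high-energy dynamics to the sawtooth map and found stable periodic orbits at arbitrarily high energy; see [9] for recent work. Weak dissipation turns islands into sinks [10,11] and makes the velocity saturate. The saturation laws known to us come from simulations [12] or from a diffusion approximation [13,14]. Manchein and Beims introduced the deformed sawtooth pulse and noted that the sign of its mean selects the mode [15]. With dissipation [16], they fitted a saturation time close to $\gamma^{-1}$ and a saturated velocity $v_c\sim\gamma^{-0.3}$ (**A**), $\gamma^{-0.6}$ (**H**) and constant (**D**).

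Here we derive saturation laws for the map of [16] with no assumption of random phases. The main tool is an exact recurrence for an action variable. The return section and the conservative part of the return map follow [8]. With $t=\phi/(\eta_1+\eta_2)$, $u=V/\mu$ and $r=1-\gamma$, the map $T$ is

$$u_{n+1}=|ru_n+g(t_n)|,\qquad t_{n+1}=t_n+h_n,\qquad h_n=1/u_{n+1}.\tag{1}$$

Put $\epsilon=v_0/\mu$ and $a=\eta_1/(\eta_1+\eta_2)$. The pulse $g$ has period 1. It equals $\epsilon(t-a)/a$ on $[0,a]$ and $\epsilon(t-a)/(1-a)$ on $[a,1)$. Its mean is

$$b=\frac{\epsilon\,\Delta\eta}{2(\eta_1+\eta_2)},\qquad \Delta\eta=\eta_2-\eta_1,$$

so **A**, **H** and **D** correspond to $b=0$, $b>0$ and $b<0$. We discard the null set of orbits that hit $u=0$.

As in [16], $\langle V\rangle(n)$ is the velocity averaged over an ensemble and over collisions $0,\dots,n$. We write $v_c$ for any limit point of $\langle V\rangle(n)$. Throughout, $0\le\gamma\le1/2$, and $\epsilon$ and $a$ range over compact subsets of $(0,\infty)$ and $(0,1)$. Constants $c,C>0$ depend on these sets and on quantities declared fixed, but never on $\gamma$. The symbol $\asymp$ denotes two-sided bounds with such constants.

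Let $G(t)=\int_0^t g$, and define

$$y(t)=\frac{b}{e^b-1}\int_t^{t+1}e^{G(x)-G(t)}dx,\qquad w=\frac1y,\qquad \psi=gy,\qquad K=2\epsilon\,y(0),$$

with prefactor 1 when $b=0$. Then $y$ is positive and periodic, and $y'=b-\psi$. Also $\int_0^1w=1$: for $b\neq0$ integrate $(\ln y)'=bw-g$, and for $b=0$ it is immediate. The function $\psi$ drops by $K$ at the integers. The action is

$$I_n=y(t_n)u_n+\tfrac12\psi(t_n),\qquad\text{so that}\qquad V_n=\mu w(t_n)I_n-\tfrac12\mu g(t_n).$$

**Theorem 1.** *For $\gamma>0$ let*

$$I_*=\frac{b+\sqrt{b^2+2K\gamma}}{2\gamma},\tag{2}$$

*the positive root of $\gamma I^2-bI=K/2$. Every orbit satisfies*

$$I_n\le I_*+C+r^n(I_0-I_*)_+ ,$$

*and some orbit satisfies $I_n\ge I_*-C$ for all large $n$. The constant $C$ is independent of $\gamma$ and of the asymmetry.*

We prepare the proof with three lemmas. When the modulus in (1) is inactive, $ru_n=u_{n+1}-g(t_n)$. Combining this with $y'=b-\psi$ gives the exact identity

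$$I_{n+1}=rI_n+b+e_n+\tfrac\gamma2\psi(t_n),\qquad e_n=\frac{\psi(t_n)+\psi(t_{n+1})}2-\frac1{h_n}\int_{t_n}^{t_{n+1}}\psi .\tag{3}$$

When the modulus is active, $u_n$ and $u_{n+1}$ are bounded. Hence on every orbit

$$|I_{n+1}-rI_n|\le C,\qquad I_n\ge -C.\tag{4}$$

The term $e_n$ is the error of the trapezoidal rule. Write $\psi=K(\{t\}-\frac12)+\psi_0$, where $\psi_0$ is Lipschitz and $\psi_0'$ has bounded variation over a period. Suppose $h_n<1$. If the flight $(t_n,t_{n+1}]$ contains an integer $k$, we call collision $n+1$ a *section point*, with phase $\tau=(t_{n+1}-k)/h_n\in[0,1)$. Then

$$e_n=K(\tau-\tfrac12)\chi_n+O(h_n\nu_n),\tag{5}$$

where $\chi_n=1$ on such flights and $0$ otherwise, and $\nu_n$ is the variation of $\psi_0'$ during the flight.

We also use the angle $\theta(t)=\int_0^tw$, with $\theta_n=\theta(t_n)$. Since $w'=w^2(\psi-b)$, Taylor expansion at $t_{n+1}$ gives, at high velocity,

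$$\theta_{n+1}-\theta_n=\frac1{I_{n+1}}+\begin{cases}O(|b|h_n^2+h_n^3),&\chi_n=0,\\ O(h_n^2),&\chi_n=1.\end{cases}\tag{6}$$

**Lemma 1.** *There are constants $\Lambda_0,C_0$ with the following property. Suppose $\Lambda\ge\Lambda_0$ and $I_n\ge\Lambda$ for $p\le n\le p+j$. Put $S_j=\sum_{i<j}r^i$ and $\kappa(\Lambda)=K/(2\Lambda)+C_0/\Lambda^2$. Then*

$$|I_{p+j}-r^jI_p-bS_j|\le\kappa(\Lambda)S_j+C .$$

*Proof.* For large $\Lambda_0$ the modulus is inactive and $h_n\le C/\Lambda<1$. Since $\theta(k)=k$ at the integers, (6) shows that $m$ consecutive flights contain at most $1+m(\Lambda^{-1}+C\Lambda^{-2})$ integers. By (5), their errors satisfy $\sum|e_n|\le\kappa(\Lambda)m+C$.

Now iterate (3). The weights $r^{p+j-1-n}$ increase with $n$ up to 1, so they form a convex combination of indicators of final blocks of flights. The weighted sum of the $|e_n|$ is therefore at most $\kappa(\Lambda)S_j+C$. The last term of (3) contributes $O(\gamma S_j)=O(1)$. ∎

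For an integer $N$ put $s=s(N)=\gamma N^2-bN$, $\delta=\gamma N+1/N$ and $J=I-N$.

**Lemma 2.** *Fix $R$. Let $|s|\le K$ and let $\delta$ be small. A section point $(\tau,J)$ with $|J|\le R$ is followed, after $N'$ collisions, by the section point*

$$\tau'=\tau-J+\tfrac s2+N'-N+O(\delta),\qquad J'=J-s+K(\tau'-\tfrac12)+O(\delta).\tag{7}$$

*Moreover, there is $C_*$ such that, if $|s|\le K/2-C_*\delta$, a periodic orbit exists with $N$ collisions per wall period and $I=N+O(1)$.*

*Proof.* We have $|b|\le C\delta$, and (3) becomes

$$J_{n+1}=rJ_n-s/N+e_n+O(\gamma).\tag{8}$$

While $|J_n|\le N/2$, the period contains at most $CN$ collisions and $\sum|e_n|\le C$. Thus $J_n=O(1)$ throughout the period, and (6) gives $N'=N+O(1)$. By (5) and (8), $J_n=J-sn/N+O(\delta)$ for $n<N'$, and the last flight adds $K(\tau'-\frac12)+O(\delta)$. This proves the second formula. Summing (6) gives

$$1+\frac{\tau'-\tau}{N}+O(N^{-2})=\theta_{N'}-\theta_0=\frac{N'}N-\frac{J-s/2}{N}+O(\delta/N),$$

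which proves the first.

On the section, $(\tau,J)=\zeta+O(1/N)$, where

$$\zeta_1=Nw(0)t,\qquad \zeta_2=y(0)u+y'(0^+)\zeta_1+\tfrac12\psi(0^+)-N .$$

These coordinates are affine in $(Nt,u)$, with a bounded and boundedly invertible linear part. Put $\zeta_*=(\frac12+\frac sK,\frac s2)$.

Where $\tau-J+s/2$ lies in $(C\delta,1-C\delta)$, the condition $\tau'\in[0,1)$ forces $N'=N$. There the return map $F$ is continuous, and

$$F(\zeta)=\zeta_*+M(\zeta-\zeta_*)+E(\zeta),\qquad M=\begin{pmatrix}1&-1\\K&1-K\end{pmatrix},\qquad E=O(\delta).\tag{9}$$

Since $\det(\mathrm{Id}-M)=K$, the map $\zeta\mapsto\zeta_*+(\mathrm{Id}-M)^{-1}E(\zeta)$ sends a disc of radius $O(\delta)$ about $\zeta_*$ into itself. For large $C_*$ this disc lies in the domain of (9). Brouwer's theorem gives a fixed point of $F$. ∎

**Lemma 3.** *Fix $b_0>0$. There are $\Lambda_1,\gamma_0$ such that, if $b\ge b_0$, $0\le\gamma\le\gamma_0$ and $I_p\ge\Lambda_1$, then $I_{p+j}\ge c\min(j+1,1/\gamma)$ for all $j$. If $\gamma>0$, then also*

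$$I_{p+j}=r^jI_p+\frac b\gamma(1-r^j)+O\Big(\ln\frac1\gamma\Big),\qquad \limsup_{n\to\infty}\Big|I_n-\frac b\gamma\Big|\le C.\tag{10}$$

*Proof.* Choose $\Lambda\ge\Lambda_0$ with $\kappa(\Lambda)\le b_0/2$. Then choose $\Lambda_1$ large, and $\gamma_0$ small with $\gamma_0\Lambda_1\le b_0/2$. While the orbit stays above $\Lambda$, Lemma 1 gives

$$I_{p+j}\ge r^jI_p+\tfrac b2S_j-C\ge\Lambda_1-C.$$

By (4) the next value is again above $\Lambda$. So this bound holds for all $j$, and the first claim follows.

The first $1/\gamma$ flights then last a time $O(\ln(1/\gamma))$, and by (5) their errors $|e_n|$ have a sum of that order. Afterwards Lemma 1 applies with $\Lambda=c/\gamma$, and its error is $O(1)$. ∎

*Proof of Theorem 1.* Let $\Lambda=I_*+C_1$ with $C_1\ge\max(\Lambda_0,2C_0/K)$. Since $\gamma I_*=b+K/(2I_*)$,

$$\gamma\Lambda-b-\frac K{2\Lambda}=\gamma C_1+\frac{KC_1}{2I_*\Lambda}\ge\frac{C_0}{\Lambda^2}.$$

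Thus $b+\kappa(\Lambda)\le\gamma\Lambda$. On a maximal run with $I\ge\Lambda$ that begins at collision $p$, Lemma 1 gives $I_n\le\Lambda+r^{n-p}(I_p-\Lambda)+C$. Either $p=0$, or $I_p\le\Lambda+C$ by (4). This proves the upper bound.

For the lower bound, (4) lets us assume $I_*\ge N_0$ for a large constant $N_0$. If $b\ge b_0$, then $\gamma$ is small and $I_*=b/\gamma+O(1)$, so Lemma 3 applies.

If $b<b_0$, take $N=\lfloor I_*-C_2\rfloor$. Then $\delta\le b_0+C/N_0$, and

$$\frac K2-s(N)=(I_*-N)\Big(\gamma N+\frac K{2I_*}\Big)\asymp C_2\delta .$$

Choose $C_2$ large, then $b_0$ small, then $N_0$ large. This gives $0\le s\le K/2-C_*\delta$, and Lemma 2 supplies the orbit. ∎

We begin the discussion of the modes with **A**, where $I_*=\sqrt{K/2\gamma}$. Here $K=2\epsilon\int_0^1e^{-\epsilon t(1-t)}dt$, so $K<4$ whenever $v_0\le2\mu$. The next result also covers asymmetries of order $\sqrt\gamma$.

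**Theorem 2.** *Fix $\epsilon$ such that $K<4$ at $b=0$. Fix $\lambda,\alpha>0$, let $|b|\le\lambda\sqrt\gamma$, and let $\gamma>0$ be small.*

*(a) Every orbit satisfies $I_n=r^nI_0+O(\gamma^{-1/2})$.*

*(b) Every integer $N\ge\alpha\gamma^{-1/2}$ with $|s(N)|\le K/2-\alpha$ gives a periodic sink. Its basin contains a forward invariant set $U_N$, of area at least $c$, on which $I=N+O(1)$. For $b=0$, at least $(1-o(1))\sqrt{K/2\gamma}$ sinks coexist.*

*(c) For the ensemble uniform in phase and in $0<u\le\bar u$, with any $\bar u\ge\alpha\gamma^{-1/2}$, we have $v_c\asymp\gamma^{-1/2}$. The constants do not depend on $\bar u$.*

By (a), a fast particle reaches the saturation scale after $\gamma^{-1}\ln(I_0\sqrt\gamma)+O(\gamma^{-1})$ collisions.

*Proof.* (a) The upper bound follows from Theorem 1. Until the orbit first drops below $\Lambda=\gamma^{-1/2}$, Lemma 1 gives the lower bound. From then on $r^nI_0=O(\gamma^{-1/2})$ by (4), and the lower bound is trivial.

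(b) Here $N\asymp\gamma^{-1/2}$ and $\delta\asymp1/N$. Formula (9) holds on a disc of fixed radius $\rho_0$ about the fixed point from Lemma 2. In the variables $(Nt,u)$, one collision has derivative

$$\begin{pmatrix}1&-N/u_{n+1}^2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\g'(t_n)/N&r\end{pmatrix}=\mathrm{Id}+O(1/N).$$

Products of at most $N$ such matrices are bounded. So two orbits starting in the concentric disc of radius $\rho\le\rho_0$ stay $O(\rho)$ apart for one period.

Their left factors differ by $O(\rho/N^2)$. Their right factors agree unless the two collision times lie on opposite sides of $a$. This happens for $O(1)$ values of $n$, each with a difference $O(|b|/N)$. Hence, almost everywhere on that disc,

$$\|DF(\zeta)-DF(\tilde\zeta)\|\le C(\rho+|b|)/N.\tag{11}$$

Let $P$ be the derivative at one such point. Comparing (9) and (11) on the disc of radius $\rho_0$ gives $P=M+O(1/N)$. Also $\det P=r^N$, and $\operatorname{tr}M=2-K\in(-2,2)$. So, in a Euclidean norm uniformly equivalent to the standard one, $P$ is $r^{N/2}$ times a rotation. Moreover,

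$$r^{N/2}\le1-\gamma N/4\le1-\alpha^2/(4N).$$

For a small fixed $\rho$, (11) now shows that $F$ contracts an ellipse of size $\asymp\rho$ into itself.

This ellipse has area $\asymp1/N$ in $(t,u)$. Its first $N$ images under $T$ are disjoint, and on them $T$ is injective with Jacobian $r$. Let $U_N$ be their union. The count for $b=0$ follows because $s=\gamma N^2$ and $\alpha$ is arbitrary.

(c) The upper bound follows from Theorem 1. For $\bar u\asymp\gamma^{-1/2}$, take the sets $U_N$ with $\alpha'\le N\sqrt\gamma\le2\alpha'$ and $\alpha'$ small. They are disjoint and fill a fixed fraction of the ensemble, which gives the lower bound. For larger $\bar u$ we show that the highest sinks are fed only from above.

Put $\sigma=\min(K,1)/40$ and $R=K+2$, and choose $N_1$ with $K/2-\sigma\le s(N_1)\le K/2-\sigma/2$. We claim that no orbit climbs from $I\le N_1-R$ to $I\ge N_1+R$.

Suppose one does, and take a shortest such stretch, on which $J=I-N_1$ is bounded. By (8), $J$ changes by at most $K+o(1)$ within a period. Along the section points of the stretch, $X=J-s/2$ therefore goes from below $0$ to above $3/4$. By (7),

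$$\tau_{k+1}\equiv\tau_k-X_k+o(1)\pmod 1,\qquad X_{k+1}\le X_k+2\sigma-K(1-\tau_{k+1}).$$

Let $j$ be the first index with $X_j>3/4$, and let $i<j$ be the last with $X_i<1/4$. For $i<k<j$, the phases $\tau_k$ and $\tau_{k+1}$ are at least $1/5$ apart on the circle, so one of them is at most $4/5$. Hence

$$X_{k+1}-X_{k-1}\le4\sigma-K/5<0.$$

Pairing the steps gives $X_j-X_i\le2\sigma<1/2$, a contradiction.

Let $U$ be the union of the $U_N$ with $K/2-\sigma/4\le s(N)\le K/2-\sigma/8$. Its area satisfies $|U|\ge c\gamma^{-1/2}$, and $I>N_1+R$ on it. By the claim, every point of $T^{-k}U$ has $I>N_1-R$, and so has exactly one preimage. Thus $|T^{-k}U|=r^{-k}|U|$.

By (a), $T^{-k}U\subset\{u\le Cr^{-k}\gamma^{-1/2}\}$. Take the largest $k$ with $Cr^{-k}\gamma^{-1/2}\le\bar u$. Then $|T^{-k}U|\ge c\bar u$, so a fixed fraction of the ensemble converges to sinks with $I\asymp\gamma^{-1/2}$. ∎

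Mode **H** comes next. Fix $b>0$ and an initial probability density with bounded support. Let $p_\gamma$ be the fraction of orbits that reach the level $\Lambda_1$. By Lemma 3, $p_0$ is the fraction that is hyperaccelerated without dissipation.

**Theorem 3.** *(a) For small $\gamma>0$,*

$$v_c=p_\gamma\,\frac{\mu b}{\gamma}\int_0^1w^2\,dt+O(1),\qquad\text{and}\qquad\liminf_{\gamma\to0}p_\gamma\ge p_0 .$$

*(b) If $p_0>0$, then $\langle V\rangle(n)\asymp\min(n,1/\gamma)$ for all $n\ge1$ and all small $\gamma$.*

*(c) For the ensemble uniform in phase and in $0<V\le\bar V$, with $\bar V\ge v_0$, we have $p_0\ge\mu b/\bar V>0$.*

So the saturated velocity and the saturation time both have exponent exactly 1. Equation (10) gives the shape of the transient.

*Proof.* (a) Orbits that never reach $\Lambda_1$ contribute $O(1)$. The others eventually have $u_n=w(t_n)m+O(1)$ with $m=b/\gamma$. Since $u_nh_{n-1}=1$, over a long time $L$ they satisfy

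$$\sum u_n=\sum u_n^2h_{n-1}=L\Big(m^2\!\int_0^1w^2+O(m)\Big),\qquad \sum1=\sum u_nh_{n-1}=L\,(m+O(1)).$$

The ratio is $m\int_0^1 w^2+O(1)$. Theorem 1 bounds all these orbits uniformly, so Fatou's lemma gives the formula.

Almost every conservative orbit avoids the discontinuity, so its finite segments depend continuously on $\gamma$. If it exceeds $\Lambda_1$ at some collision, so does the dissipative orbit for small $\gamma$. Hence $\liminf p_\gamma\ge p_0$.

(b) The same continuity gives a fixed $k_0$ such that, for small $\gamma$, a fraction $p_0/2$ has exceeded $\Lambda_1$ by collision $k_0$. Lemma 3 gives the lower bound for $n\ge2k_0$, and the initial velocities give it for smaller $n$. The upper bound follows from (4) and Theorem 1.

(c) Set $\gamma=0$, so that each branch of $T$ preserves area. A point $(t',u')$ has no preimage if it lies in $Z_0=\{u'<g(t'-1/u')\}$. It has two if it lies in $Z_2=\{u'<-g(t'-1/u')\}$, and one otherwise. The areas of these sets are $\int_0^1 g_+$ and $\int_0^1 g_-$.

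Let $B$ be the set of points with bounded orbit. It has finite area by Lemma 3, and $T^{-1}B=B$. Counting preimages gives

$$|B|=|B|-|B\cap Z_0|+|B\cap Z_2|.$$

Therefore $|Z_0\setminus B|\ge|Z_0|-|Z_2|=b$. Since $Z_0\subset\{u<\epsilon\}$, this set lies in the ensemble, whose area is $\bar V/\mu$. ∎

Formula (2) also locates the onset of this regime. At fixed pulse, the local exponent of $I_*$ is

$$-\frac{d\ln I_*}{d\ln\gamma}=\frac12\left(1+\frac b{\sqrt{b^2+2K\gamma}}\right),$$

with a crossover at $\gamma_\times=b^2/2K$. The values $\mu=10$, $v_0=0.2$, $\Delta\eta=0.01$ of [16] give $K\approx0.04$, $b\approx5\times10^{-5}$ and $\gamma_\times\approx3\times10^{-8}$. The range $10^{-6}\le\gamma\le10^{-1}$ fitted there lies entirely above $\gamma_\times$, and in it the local exponent is between $0.5$ and $0.59$. This is consistent with the reported $0.6$, although $I_*$ is a ceiling and not an ensemble mean.

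In mode **D**, the equation for $I_*$ gives

$$0\le\frac K{2|b|}-I_*=\frac{\gamma I_*^2}{|b|}\le\frac{\gamma K^2}{4|b|^3}.$$

By Theorem 1, every orbit eventually satisfies $I_n\le K/(2|b|)+C$, however weak the dissipation. Hence $v_c$ stays bounded as $\gamma\to0$ for every ensemble of bounded support. For $\gamma\le|b|^3$ this level is attained up to an additive constant.

Finally we restore the displacement of the wall. Let the gap $\ell(t)>0$ be continuous, of period 1 and $C^3$ on $[0,1]$, with $\dot\ell$ jumping at the integers. The fixed wall is elastic and the moving wall has restitution coefficient $r$. Writing $\ell_n=\ell(t_n)$, the outgoing speeds of a fast particle obey

$$V_nh_n=\ell_n+\ell_{n+1},\qquad V_{n+1}=rV_n-(1+r)\dot\ell_{n+1}.$$

Following [8], put

$$Q=\int_0^1\ell^{-2},\qquad w=\frac1{Q\ell^2},\qquad I_n=\frac Q2\ell_n(V_n+\dot\ell_n),\qquad K=Q\ell(0)\big[\dot\ell(0^+)-\dot\ell(0^-)\big].$$

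This $K$ is the parameter $\Delta$ of [8]. Constants may now depend on $\ell$.

**Theorem 4.** *For the moving wall, Theorem 1 holds with $I_*=\sqrt{|K|/2\gamma}$. If $0<K<4$, Theorem 2 holds with $b=0$, for ensembles uniform in the measure $(V+\dot\ell)\,dt\,dV$.*

*Proof.* We check the properties used above. Let $\psi=-Q\ell\dot\ell$, which drops by $K$ at the integers. The collision law reads $V_{n+1}+\dot\ell_{n+1}=r(V_n-\dot\ell_{n+1})$, and the flight law gives $V_n(\ell_{n+1}-\ell_n)=(\ell_{n+1}^2-\ell_n^2)/h_n$. Together they yield the exact identity

$$I_{n+1}=r(I_n+e_n).$$

This is (3) with $b=0$ and a different $O(\gamma)$ term, and (5) is unchanged. Repeated collisions and chattering occur only at bounded speed, so (4) holds too.

On a flight without a jump,

$$\theta_{n+1}-\theta_n=\frac{h_n}{Q\ell_n\ell_{n+1}}+O(h_n^3)=\frac{1+\dot\ell_n/V_n}{2I_n}+\frac{1-\dot\ell_{n+1}/V_n}{2(I_n+e_n)}+O(h_n^3)=\frac1{I_n}+O(h_n^3).$$

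With a jump the error is $O(h_n^2)$. This replaces (6), and the shift of index changes the sum in Lemma 2 by only $O(N^{-2})$. On the section,

$$\tau=Nw(0)t+O(1/N),\qquad I=\tfrac Q2\ell(0)\big[V+(2\tau+1)\dot\ell(0^+)\big]+O(1/N),$$

which supplies the affine coordinates. Lemmas 1 and 2, and hence Theorem 1, follow with $|K|$ in place of $K$ in the inequalities.

For Theorem 2, differentiate the map:

$$dt_{n+1}=\frac{(V_n+\dot\ell_n)\,dt_n-h_n\,dV_n}{V_n-\dot\ell_{n+1}},\qquad dV_{n+1}=r\,dV_n-(1+r)\ddot\ell_{n+1}\,dt_{n+1}.$$

In the variables $(Nt,V)$ this derivative is $\mathrm{Id}+O(1/N)$. It varies by $O(\rho/N^2)$ among orbits from the disc of radius $\rho$, so (11) holds.

The map multiplies the measure $(V+\dot\ell)\,dt\,dV$ by $r^2$. Taking $P$ at the fixed point gives $\det P=r^{2N}$, and the contraction argument applies. In part (c), $T^{-k}U$ has measure $\asymp r^{-2k}/\gamma$. This is again a fixed fraction of the measure of $\{V\le Cr^{-k}\gamma^{-1/2}\}$. ∎

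In summary, formula (2) fixes the highest sustainable velocity in all three modes and through the crossovers between them. In mode **H** it is also the scale of the mean velocity, with exponent 1. That exponent belongs to the static-wall model: for the moving walls of Theorem 4 the ceiling has exponent $1/2$.

Some questions about slow ensembles remain open. The strip $V\le10^{-3}$ used in [16] is narrower than those of Theorem 3(c), so for it the exponent 1 relies on $p_0>0$, which [15,16] observe numerically. In mode **D** we bound the ensemble mean only from above and do not derive its saturation time. In mode **A** we prove only $v_c=O(\gamma^{-1/2})$ for ensembles that start at bounded velocity, so the fit $0.3$ is neither confirmed nor excluded. Heuristically, independent phases $\tau$ in (7) would give a random walk with steps of order 1 against a loss $\gamma I^2$ per period. The two balance at $I\sim\gamma^{-1/3}$. Deciding whether the deterministic dynamics follows that law is the natural next problem.
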